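\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Local universal optimality of association schemes related to
Kerdock codes and mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\maketitle

\begin{abstract}
Abdukhalikov, Bannai and Suda obtained from maximal real mutually unbiased
bases a 3-class association scheme of $N^2/4$ points in $\mathbb{R}^{N-2}$,
and suggested that it is universally optimal. We prove that for $N\geq 64$ it
minimizes every absolutely monotonic energy among all configurations with the
same sign pattern, and that it is the only minimizer there unless the potential
has degree at most 3. For large $N$ a fixed proportion of the signs at each
point may be changed. For all $N\geq 16$, including the case of 64 points in
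$\mathbb{R}^{14}$, we prove optimality in an explicit neighbourhood which does
not depend on the potential. The same results hold for the scheme of $N^2/2$
points in $\mathbb{R}^{N-1}$. We also characterize these schemes without
reference to unbiased bases, and show that an abelian scheme with the first
set of parameters exists only if $N$ is a power of 4. Unrestricted universal
optimality remains open.
\end{abstract}

\section{Introduction}

A finite subset of a sphere is universally optimal \cite{CK} if it has the
least energy among subsets of the same size, for all absolutely monotonic
functions of the inner product at once. On the basis of computer experiments,
Ballinger et al.\ \cite{Bal} conjectured that a configuration of 64 points in
$\mathbb{R}^{14}$ has this property. It comes from the doubly shortened
Nordstrom--Robinson code, its inner products are $-3/7$, $-1/7$ and $1/7$, and
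it splits into eight regular simplices with eight vertices each.

Abdukhalikov, Bannai and Suda \cite{ABS} placed this example in an infinite
series. Let $X$ consist of $N/2+1$ mutually unbiased bases (MUB) of
$\mathbb{R}^N$ and their negatives. Such sets are known for $N=4^k$. Fix one
vector, or two orthogonal vectors, of $X$. Take the members of $X$ having inner
product $1/\sqrt N$ with the fixed vectors, project them to the orthogonal
complement and rescale. This gives a configuration $Z$ of $N^2/2$ points in
$\mathbb{R}^{N-1}$, or a configuration $Y$ of $N^2/4$ points in
$\mathbb{R}^{N-2}$. The main theorem of \cite[Section 4]{ABS} says that $Y$ is
a 3-class association scheme. For Kerdock codes it is a fusion of a scheme of
de Caen and van Dam \cite{Caen}. In \cite{ABS} all of $X$, $Z$, $Y$ are
proposed as candidates for universal optimality when $N\geq16$, and $Y$ as the
most likely one.

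Later Suda \cite{Suda} proved that $X$ and $Z$ are triply regular. Cohn, de
Laat and Leijenhorst \cite{CLL} used three-point bounds to prove that the
Kerdock configuration $X$ is an optimal code for $N=16,64,256,1024$ and is
universally optimal for $N=16$. For $Y$ and $Z$ linear programming is not
sharp even when $N=16$ \cite[Theorem 4.11]{BDHSS}. We know of no earlier
optimality theorem, local or global, for the spherical codes $Y$ and $Z$ with
$N\geq64$.

We first remove the unbiased bases from the theorem of \cite{ABS}. A union of
$N/2$ regular simplices of the appropriate size never has smaller energy than
the scheme. It is a scheme with the same parameters as soon as it has the same
energy, or the same minimal distance, and all schemes with these parameters
arise in this way (Theorem \ref{simplices}).

Our main result (Theorem \ref{main}) drops the simplices as well. Call a pair
of points positive or negative according to whether its inner product lies
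above or below the middle one of the three inner products of the scheme. For
$N\geq64$ the scheme is universally optimal among all configurations in which
no positive pair of the scheme becomes negative and no negative pair becomes
positive. Nothing else is assumed, and pairs inside a simplex are not
restricted at all. For $N\geq4096$ each point may have wrong signs with one
thousandth of all points, and for sufficiently large $N$ with one hundredth.
For $N=16$ we obtain a smaller region. It shows that the energy of the
64-point code cannot be lowered, for any absolutely monotonic potential, by
moving each point a distance of at most $1/112$. In all cases we get a
quadratic lower bound for the increase in energy.

The closest earlier result of this kind known to us is the local optimality of
the 24-cell for all absolutely monotonic potentials, proved in \cite{CCEK} by
computing the Hessian. Our proof uses no symmetry and is not infinitesimal.
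It starts from Hermite interpolation, as in \cite{CK}. The loss in the linear
programming bound is then controlled by a decomposition of Gram matrices
borrowed from matrix completion \cite{CR}.

Finally, \cite[Theorem 1]{ABS} gives dual abelian schemes with the parameters
of $Y$ when $N$ is a power of 4. We prove the converse (Theorem \ref{abelian}).

We do not prove universal optimality among all configurations. That question
stays open for $Y$ and $Z$, for every $N\geq16$.

\section{Regular simplices and association schemes}

In this section we characterize the schemes $Y$ and $Z$ and derive the energy
inequality on which the next section rests.

Throughout, $N\geq16$ is an even integer and $h\in\{1,2\}$. The case $h=2$
corresponds to $Y$ and the case $h=1$ to $Z$. Put
$$s=\sqrt N,\quad n=N-h,\quad v=\frac Nh,\quad M=\frac{Nv}{2},\quad
\lambda=\frac Ms,\quad \tau=\frac hs .$$
For unit vectors $x,y\in\mathbb{R}^n$ we use the rescaled inner product
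$$\sigma(x,y)=\frac{n\,(x\cdot y)+h}{s}.$$
Thus $\sigma(x,x)=s$, and the values $\sigma=-1,1,0$ correspond to the inner
products
$$\alpha=\frac{-s-h}{n},\qquad \beta=\frac{s-h}{n},\qquad
\gamma=-\frac hn=-\frac1{v-1}.$$
By a {\em simplex} we mean a set of $v$ unit vectors with pairwise inner
products $\gamma$. The vectors of a simplex add up to zero. A {\em
Kerdock-like configuration} is a union of $N/2$ simplices in $S^{n-1}$ such
that $\sigma(x,y)=\pm1$ whenever $x$ and $y$ lie in different simplices. The
sets $Y$ and $Z$ obtained from a maximal MUB are Kerdock-like. Indeed, each
basis other than that of the fixed vectors contributes $v$ vectors, and
$\sigma$ is $s$ times the inner product before projection.

A smooth function $f:[-1,1)\to\mathbb{R}$ is absolutely monotonic if
$f^{(k)}\geq0$ for all $k\geq0$. We call it {\em nontrivial} if it is not a
polynomial of degree at most 3. In that case $f^{(4)}>0$ on $(-1,1)$, because
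$f$ is analytic there. The energy of a finite set $C\subset S^{n-1}$ is
$E_f(C)=\sum_{x\neq y}f(x\cdot y)$, summed over ordered pairs. We put
$$k_1=\frac{M-v}{2}-\frac{s(N-2)}{4},\qquad
k_2=\frac{M-v}{2}+\frac{s(N-2)}{4},\qquad k_3=v-1,$$
$$E_f^*=M\bigl(k_1f(\alpha)+k_2f(\beta)+k_3f(\gamma)\bigr),$$
$$P=\left(\begin{array}{rccr}
1 & k_1 & k_2 & v-1\\
1 & -\frac{\lambda-s}{2} & \frac{\lambda-s}{2} & -1\\
1 & \frac s2 & -\frac s2 & -1\\
1 & -\frac{v-s}{2} & -\frac{v+s}{2} & v-1
\end{array}\right).$$
This is the first eigenmatrix given in \cite{ABS} for $Y$ and for $Z$.

\begin{theorem}\label{simplices}
Let $C\subset S^{n-1}$ be a disjoint union of $w$ simplices.

a) If $x\cdot y\leq\beta$ for all distinct $x,y\in C$, then $w\leq N/2$.

b) If $w=N/2$, then $E_f(C)\geq E_f^*$ for every absolutely monotonic $f$.

c) If $w=N/2$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $x\cdot y\leq\beta$ for all distinct $x,y\in C$;
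\item[(ii)] $E_f(C)=E_f^*$ for some nontrivial absolutely monotonic $f$;
\item[(iii)] $C$ is Kerdock-like;
\item[(iv)] the relations $R_1,R_2,R_3$ given by the inner products
$\alpha,\beta,\gamma$ make $C$ an association scheme with first eigenmatrix $P$.
\end{enumerate}

d) Every symmetric association scheme with first eigenmatrix $P$ is isomorphic
to the scheme of a Kerdock-like configuration.
\end{theorem}

For $h=1$, the correspondence between linked simplices and linked systems of
symmetric designs is due to Kodalen \cite{Kod}, and the bound on the number of
linked designs to Noda \cite{Noda}.

\medskip

We need two lemmas. For a polynomial $p$, let $\overline p$ be the mean of
$p(\sigma(x,y))$ over $S^{n-1}\times S^{n-1}$. The means of
$1,\sigma,\sigma^2,\sigma^3$ are $1$, $h/s$, $(n+h^2)/N$ and $h(3n+h^2)/s^3$.
Using $h^2=3h-2$, one checks on these four monomials that
\begin{equation}\label{quad}
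M\overline p=p(s)+k_1p(-1)+k_2p(1)+k_3p(0)\qquad(\deg p\leq3).
\end{equation}

We write $\langle A,A'\rangle=\tr A^TA'$ and $\|A\|^2=\langle A,A\rangle$ for
matrices. To a set $C\subset S^{n-1}$ of $m$ points we attach the matrix
$G=\bigl(\frac ns\,x\cdot y\bigr)_{x,y\in C}$, so that
$\sigma(x,y)=G_{xy}+\tau$, and the number
$$D(C)=\|G\|^2-\frac{nm^2}{N}.$$
The matrix $G$ is positive semidefinite, of rank at most $n$ and trace $mn/s$.
Hence $D(C)\geq0$, with equality if and only if $G$ has $n$ eigenvalues equal
to $m/s$.

\begin{lemma}\label{cubic}
Let $p_1=\sigma+1$, $p_2=(\sigma+1)^2$ and $p_3=(\sigma+1)^2(\sigma-1)$. Then
$\sum_{x,y\in C}p_i(\sigma(x,y))\geq m^2\overline{p_i}$ for $i=1,2$, and
$$\sum_{x,y\in C}p_3(\sigma(x,y))\geq m^2\overline{p_3}+D(C).$$
\end{lemma}

{\em Proof}. The Gegenbauer polynomials $t$ and $t^3-3t/(n+2)$ are positive
definite on $S^{n-1}$ \cite{DGS}. Therefore $\sum G_{xy}\geq0$ and
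$$\sum G_{xy}^3\geq\frac{3n^2}{N(n+2)}\sum G_{xy}\geq\sum G_{xy}.$$
The variable $g=\sigma-\tau$ has $\overline g=\overline{g^3}=0$ and
$\overline{g^2}=n/N$. Up to constant terms,
$$p_1=g,\qquad p_2=g^2+2(1+\tau)g,\qquad
p_3=(g^3-g)+(1+3\tau)g^2+(2\tau+3\tau^2)g,$$
and the lemma follows. $\Box$

\medskip

Let $f$ be absolutely monotonic and put $\varphi(\sigma)=f((s\sigma-h)/n)$.
This function is defined for $(h-n)/s\leq\sigma<s$, an interval containing
$[-3,3]$. All its divided differences $\varphi[\,\cdots]$ are nonnegative. Let
$H$ be the polynomial of degree at most 3 which agrees with $\varphi$ and its
first derivative at $\pm1$. Newton's formula gives
$$\varphi(\sigma)=H(\sigma)+(\sigma^2-1)^2\psi(\sigma),\qquad
\psi(\sigma)=\varphi[-1,-1,1,1,\sigma].$$
If $f$ is nontrivial, then $\psi>0$, and we put
$$\psi_0=\psi(0),\qquad \chi=\psi/\psi_0,\qquad \mu=\chi'(0),\qquad
W(\sigma)=(\sigma^2-1)^2\chi(\sigma).$$

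\begin{lemma}\label{hermite}
Let $C\subset S^{n-1}$ have $M$ points. If $f$ is trivial, then
$E_f(C)\geq E_f^*$. If $f$ is nontrivial, then
\begin{equation}\label{key}
\frac{E_f(C)-E_f^*}{\psi_0}\geq D(C)+\sum_{x\neq y}W(\sigma(x,y))-M(v-1).
\end{equation}
Moreover $0\leq\mu\leq1$, and on the whole domain of $\varphi$
\begin{equation}\label{tangents}
\chi(\sigma)\geq1+\mu\sigma,\qquad
(1-\sigma)^2\chi(\sigma)\geq1-(2-\mu)\sigma .
\end{equation}
\end{lemma}

{\em Proof}. We have $H=c_0+c_1p_1+c_2p_2+c_3p_3$, where the $c_i$ are divided
differences of $\varphi$, and
$$c_3=\varphi[-1,-1,1,1]=\psi(0)+\varphi[-1,-1,1,0]\geq\psi(0).$$
By Lemma \ref{cubic} and (\ref{quad}),
$$\sum_{x\neq y}H(\sigma(x,y))\geq M^2\overline H-MH(s)+\psi(0)D(C)
=E_f^*+\psi(0)\bigl(D(C)-Mk_3\bigr).$$
Adding the remainder terms gives both energy inequalities.

The derivatives of $\psi$ are positive multiples of divided differences of
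$\varphi$, so $\psi$ is nondecreasing and convex. In the same way
$$(1-\sigma)\psi(\sigma)=c_3-\varphi[-1,-1,1,\sigma]$$
is nonincreasing, and its derivative at 0 gives $\mu\leq1$. Finally
$$(1-\sigma)^2\psi(\sigma)=\varphi[-1,-1,\sigma]-c_2-c_3(\sigma-1)$$
is convex. The inequalities (\ref{tangents}) compare these two convex
functions with their tangents at 0. $\Box$

\medskip

{\em Proof of Theorem \ref{simplices}}. Let $m=wv$ and suppose that all inner
products between distinct points are at most $\beta$. We have $p_3(0)=-1$, and
$p_3(\sigma)\leq0$ for $\sigma\leq1$. Lemma \ref{cubic} and (\ref{quad}) give
$$m^2\overline{p_3}+D(C)\leq\sum_{x,y}p_3(\sigma(x,y))
\leq m\bigl(p_3(s)-k_3\bigr)=mM\overline{p_3}.$$
Since $p_3(s)=(s+1)(N-1)>k_3$, we get $m\leq M$, which is a). If $m=M$, then
$D(C)=0$ and $p_3$ vanishes on all pairs from different simplices. So (i)
implies (iii), and the converse is clear.

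If $w=N/2$, there are $M(v-1)$ ordered pairs inside the simplices, and each
contributes $W(0)=1$ to (\ref{key}). As $W\geq0$, with zeros only at $\pm1$,
this proves b) and shows that (ii) implies (iii).

Assume (iii). We have just seen that $D(C)=0$, so $G^2=\lambda G$ and $G$ has
rank $n$. Let $A_i$ be the adjacency matrix of $R_i$, let $J$ be the all-one
matrix, and put $B=I+A_3$. Then
$$A_1+A_2=J-B,\qquad A_2-A_1=G+\tau J-sI .$$
Each simplex has sum zero, so $BG=JG=0$. Hence the span of $I,J,B,G$ is closed
under multiplication. It equals the span of $I,A_1,A_2,A_3$, so we have an
association scheme. Its eigenspaces are the constants, the image of $G$, the
common kernel of $G$ and $B$, and the vectors of sum zero in the image of $B$.
The displayed formulas give the four rows of $P$ in this order. This is (iv),
and (iv) implies (ii) because the valencies are $k_1,k_2,k_3$.

For d), the last column of $P$ shows that $B=I+A_3$ satisfies $B^2=vB$. So $B$
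is the matrix of an equivalence relation with classes of size $v$. The matrix
$G=sI+A_2-A_1-\tau J$ has eigenvalues $0,\lambda,0,0$ on the four eigenspaces
and trace $n\lambda$. Therefore $\frac snG$ is the Gram matrix of $M$ unit
vectors in $\mathbb{R}^n$, and they form a Kerdock-like configuration. $\Box$

\section{Sign patterns and universal optimality}

In this section we compare a Kerdock-like configuration with configurations
which need not contain any simplex.

From now on $Y$ is any Kerdock-like configuration, with $h=1$ or $h=2$, and
$C=\{x'\mid x\in Y\}$ is any set of $M$ points of $S^{n-1}$ labelled by $Y$.
Put
$$\Delta_{xy}=\sigma(x',y')-\sigma(x,y).$$
The matrix $\Delta$ is symmetric with zero diagonal. It vanishes if and only if
$x\mapsto x'$ is induced by an orthogonal transformation. We say that a pair
$(x,y)$ has the {\em wrong sign} if $\sigma(x,y)\sigma(x',y')<0$. A pair in
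$R_3$ never has the wrong sign.

\begin{theorem}\label{main}
Suppose that one of the following holds.

a) $N\geq64$ and no pair has the wrong sign. Put $\varepsilon=1/32$.

b) For each $x\in Y$ at most $\rho M$ pairs $(x,y)$ have the wrong sign, where
$0\leq\rho<1/80$ and
$$\varepsilon=\frac{\bigl(1-2(5\rho)^{1/4}\bigr)^2}{3}-\frac{4}{\sqrt N}
-\frac{30}{N}>0 .$$

c) $N\geq16$ and $|\Delta_{xy}|\leq1/16$ for all $x,y$. Put $\varepsilon=1/80$.

\noindent
Then $E_f(C)\geq E_f(Y)$ for every absolutely monotonic $f$. If $f$ is
nontrivial, then
\begin{equation}\label{gap}
E_f(C)-E_f(Y)\geq\varepsilon\,\psi_0\,\|\Delta\|^2,
\end{equation}
so the energies are equal only if $C$ is isometric to $Y$. Moreover, if $C$ is
not isometric to $Y$, then its minimal distance is smaller than that of $Y$.
\end{theorem}

In b) one may take $\rho=1/1000$ for $N\geq4096$, and any fixed $\rho<1/80$ for
large $N$. The condition on signs in b) holds in particular if
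$\sum_y\Delta_{xy}^2\leq\rho M$ for each $x$. Each row of the matrix $G$ of $Y$
has squared norm $Mn/N$. So every row of the Gram matrix may change by a
relative amount which does not tend to zero with the dimension. For the
64-point code, c) allows each inner product to change by $1/56$, and for the
128-point code in $\mathbb{R}^{15}$ by $1/60$.

\medskip

By (\ref{key}), energy can be saved only on the pairs in $R_3$. We show that a
matrix of small rank cannot change on these pairs without changing at least
comparably on the others.

Let $G$ and $G'$ be the matrices attached to $Y$ and $C$, so that
$\Delta=G'-G$, and let $D=D(C)$. The matrix $\Pi=G/\lambda$ is an orthogonal
projection of rank $n$. Put
$$\Delta''=(I-\Pi)\Delta(I-\Pi)=(I-\Pi)G'(I-\Pi),\qquad
\Delta'=\Delta-\Delta''.$$
Then $\Delta''$ is positive semidefinite and
$\langle\Delta',\Delta''\rangle=0$. For a matrix $A$ and a set of pairs $F$,
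we write $A|_F$ for the matrix obtained by replacing the entries outside $F$
by zeros.

\begin{lemma}\label{matrix}
a) $\|\Delta\|^2=D+2\lambda\tr\Delta''$ and
$\|\Delta''\|\leq\|\Delta'\|+\sqrt D$.

b) $\sum_{R_3}\Delta_{xy}\geq0$ and $\sum_{R_3}\Delta'_{xy}\geq0$.

c) $\sum_{R_3}(\Delta'_{xy})^2\leq\frac8N\|\Delta\|^2$ and
$\sum_{R_3}|\Delta''_{xy}|\leq\frac1s\|\Delta\|^2$.

d) If $F$ is a symmetric set of pairs with at most $\rho M$ pairs in each row,
then $\|\Delta'|_F\|^2\leq2\sqrt{5\rho}\,\|\Delta'\|^2$.
\end{lemma}

{\em Proof}. a) We have $\|G\|^2=n\lambda^2$, $\|G'\|^2=n\lambda^2+D$ and
$\langle\Pi,G'\rangle=n\lambda-\tr\Delta''$. Expanding $\|G'-G\|^2$ gives the
identity. Let $\Pi'$ be an orthogonal projection of rank $n$ whose image
contains that of $G'$. Then $\|G'-\lambda\Pi'\|^2=D$. Since $\Delta''$ is
positive semidefinite,
$$\|\Delta''\|^2=\langle\Delta'',G'\rangle
\leq\lambda\tr\Delta''+\|\Delta''\|\sqrt D .$$
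Substitute $2\lambda\tr\Delta''=\|\Delta'\|^2+\|\Delta''\|^2-D$. This gives
$(\|\Delta''\|-\sqrt D)^2\leq\|\Delta'\|^2$.

b) The matrix $B=I+A_3$ is positive semidefinite and $B\Pi=\Pi B=0$. The first
sum is $\langle B,\Delta\rangle=\langle B,G'\rangle\geq0$. The second is
$\langle B,\Delta'\rangle-\tr\Delta'=\tr\Delta''\geq0$.

c) From $|\Delta''_{xy}|\leq(\Delta''_{xx}+\Delta''_{yy})/2$ and a) we get
$$\sum_{R_3}|\Delta''_{xy}|\leq v\tr\Delta''\leq\frac{v}{2\lambda}\|\Delta\|^2
=\frac1s\|\Delta\|^2 .$$
Next, $\Delta'=A+A^T$ with $A=(I-\frac12\Pi)\Delta\Pi$. The rows of $A$ lie in
the image $U$ of $\Pi$, and
$$2\|A\|^2=\tfrac12\|\Pi\Delta\Pi\|^2+2\|(I-\Pi)\Delta\Pi\|^2
\leq\|\Delta'\|^2 .$$
Suppose that $F$ is symmetric and that
$\sum_{y:(x,y)\in F}u_y^2\leq\kappa|u|^2$ for all $x\in Y$ and $u\in U$. Then
\begin{equation}\label{restrict}
\|\Delta'|_F\|^2\leq4\|A|_F\|^2\leq4\kappa\|A\|^2\leq2\kappa\|\Delta'\|^2 .
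\end{equation}
The principal submatrix of $\Pi$ on a simplex is $(sI-\tau J)/\lambda$. Its
largest eigenvalue is $s/\lambda=2h/N$. So for $F=R_3$ we can take
$\kappa=4/N$.

d) Put $\tilde y=(n/s)^{1/2}y$ for $y\in Y$. Each $u\in U$ has the form
$u_y=z\cdot\tilde y$, where $z\in\mathbb{R}^n$ and $|u|^2=\lambda|z|^2$.
Consider the linear map $\Phi:T\mapsto(\tilde y^TT\tilde y)_{y\in Y}$ on
$n\times n$ matrices. Then $\Phi\Phi^*$ is the entrywise square of $G$, which is
$$NI-B-2\tau G+(1-\tau^2)J .$$
On vectors of sum zero its eigenvalues are at most $N$. Hence the component of
$(u_y^2)_y=\Phi(zz^T)$ orthogonal to the constants has squared norm at most
$N|z|^4=2h|u|^4/M$. The constant component has squared norm $|u|^4/M$. Thus
$\sum u_y^4\leq5|u|^4/M$. By the Cauchy--Schwarz inequality we can take
$\kappa=\sqrt{5\rho}$ in (\ref{restrict}). $\Box$

\medskip

The constants in the next lemma do not depend on the nontrivial potential $f$.

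\begin{lemma}\label{scalar}
Let $\sigma$ lie in the domain of $\varphi$.

a) If $e=\pm1$ and $e\sigma\geq0$, then $W(\sigma)\geq(\sigma-e)^2$.

b) If $\sigma=a+b$ with real $a$ and $b$, then
$$\sigma^2+1+\mu a-W(\sigma)\leq\tfrac{15}{4}a^2+4|b| .$$
\end{lemma}

{\em Proof}. a) For $\sigma\geq0$ the first inequality in (\ref{tangents})
gives $(1+\sigma)^2\chi\geq1$. For $\sigma\leq0$ the second gives
$(1-\sigma)^2\chi\geq1$.

b) Put $L=\sigma^2+1+\mu\sigma-W(\sigma)$. We have to show that
\begin{equation}\label{goal}
L\leq\tfrac{15}{4}a^2+4|b|+\mu b .
\end{equation}
By (\ref{tangents}) we have $L\leq q(\sigma)$, where
$q(t)=t^2+(2t^2-t^4)(1+\mu t)$. For $t\geq0$ we have $6t-4t^3\leq2\sqrt2<3$ and
\begin{align*}
\tfrac{11}{4}-(2-t^2)(1+t)
&=(t-\tfrac12)^2(t+1)+(t^2-\tfrac54t+\tfrac12)>0,\\
5-(6t+6t^2-4t^3-5t^4)
&=5(t^2-\tfrac12)^2+4t(t-1)^2+(7t^2-10t+\tfrac{15}{4})>0 .
\end{align*}
Since $q$ depends linearly on $\mu\in[0,1]$, it follows that for $t\geq0$
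$$q(t)\leq\tfrac{15}{4}t^2,\qquad q'(t)\leq3(1-\mu)+5\mu\leq4+\mu .$$

Let $\sigma\geq0$. If $b\leq0$, then $a\geq\sigma$ and $L\leq\frac{15}4a^2$,
which gives (\ref{goal}). If $b>0$, put $a_0=\max(a,0)$. Then
$0\leq\sigma-a_0\leq b$, so $L\leq q(a_0)+(4+\mu)b$, and (\ref{goal}) holds again.

Let $\sigma=-r<0$. The right side of (\ref{goal}) is at least
$\frac{15}4a^2+3|b|$, and $r\leq|a|+|b|$. If $r\leq\sqrt2$, then
$L\leq q(-r)\leq3r^2-r^4$. The function $3t^2-t^4$ has derivative at most 3 for
$t\geq0$. Comparing its values at $r$ and at $\min(|a|,r)$, we get
$L\leq3a^2+3|b|$. If $r>\sqrt2$, the second inequality in (\ref{tangents})
gives $W(-r)\geq(r-1)^2(1+r)$. Therefore
$$L\leq r\bigl(2-(r-1)^2\bigr)\leq2r\leq3r-\tfrac35\leq\tfrac{15}{4}a^2+3|b|,$$
where the last step uses $\frac{15}4a^2\geq3|a|-\frac35$. $\Box$

\medskip

{\em Proof of Theorem \ref{main}}. We have $E_f(Y)=E_f^*$, so Lemma
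\ref{hermite} settles the trivial potentials. Let $f$ be nontrivial and put
$\mathcal{E}=(E_f(C)-E_f(Y))/\psi_0$. On $R_3$ we have
$\sigma(x',y')=\Delta_{xy}$, and (\ref{key}) becomes
\begin{equation}\label{split}
\mathcal{E}\geq D+\sum_{R_1\cup R_2}W(\sigma(x',y'))
-\sum_{R_3}\bigl(1-W(\Delta_{xy})\bigr).
\end{equation}

Let $F$ be the set of pairs with the wrong sign. We use $W\geq0$ on $F$ and
Lemma \ref{scalar} a) on the rest of $R_1\cup R_2$. This gives
$$\mathcal{E}\geq D+\|\Delta-\Delta|_F\|^2
-\sum_{R_3}\bigl(\Delta_{xy}^2+1-W(\Delta_{xy})\bigr).$$
By Lemma \ref{matrix} b), the last sum does not decrease if we add
$\mu\Delta'_{xy}$ to each term. Apply Lemma \ref{scalar} b) with
$a=\Delta'_{xy}$ and $b=\Delta''_{xy}$, and then Lemma \ref{matrix} c). We obtain
\begin{equation}\label{basic}
\mathcal{E}\geq D+\|\Delta-\Delta|_F\|^2
-\Bigl(\frac{30}{N}+\frac4s\Bigr)\|\Delta\|^2 .
\end{equation}

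In case a) the set $F$ is empty and $30/N+4/s\leq31/32$, so (\ref{gap}) follows.

In case b) put $d=\|\Delta-\Delta|_F\|$ and $\eta=\sqrt2\,(5\rho)^{1/4}$. By
Lemma \ref{matrix} d),
$$\|\Delta'\|^2=\langle\Delta-\Delta|_F,\Delta'\rangle
+\langle\Delta|_F,\Delta'|_F\rangle\leq(d+\eta\|\Delta\|)\,\|\Delta'\| .$$
By Lemma \ref{matrix} a),
$$\|\Delta\|^2\leq\|\Delta'\|^2+(\|\Delta'\|+\sqrt D)^2
\leq(\sqrt2\,\|\Delta'\|+\sqrt D)^2 .$$
Together these give
$$(1-\sqrt2\,\eta)\|\Delta\|\leq\sqrt2\,d+\sqrt D\leq\sqrt{3(d^2+D)} .$$
Here $\sqrt2\,\eta=2(5\rho)^{1/4}<1$, and (\ref{basic}) gives (\ref{gap}).

In case c) we need sharper estimates near $\sigma=0,\pm1$. Put
$\theta=2-\mu\in[1,2]$ and $\omega=1+\frac{15}{16}\theta$. On $R_1$ we have
$\sigma(x',y')\leq-15/16$, and the second inequality in (\ref{tangents}) gives
$W(\sigma(x',y'))\geq\omega\Delta_{xy}^2$. The same bound holds on $R_2$, since
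there $(1+\sigma)^2\chi\geq(31/16)^2>\omega$. For $|\sigma|\leq1/16$ the two
inequalities (\ref{tangents}) give, respectively,
\begin{align*}
1+\mu\sigma-W(\sigma)&\leq(2-\sigma^2)(1+\mu\sigma)\sigma^2
\leq(2+\tfrac{\mu}{8})\,\sigma^2,\\
1+\mu\sigma-W(\sigma)&\leq(2\theta-1+\theta\sigma)\sigma^2
\leq(\tfrac{33}{16}\theta-1)\,\sigma^2 .
\end{align*}
Use the first for $\theta\geq3/2$ and the second for $\theta\leq3/2$. In both
ranges $1+\mu\sigma-W(\sigma)\leq\frac{67}{77}\omega\sigma^2$. Put
$r=\|\Delta|_{R_3}\|$. Then (\ref{split}) and Lemma \ref{matrix} b) give
$$\mathcal{E}\geq\omega\Bigl(\|\Delta\|^2-r^2-\frac{67}{77}\,r^2\Bigr).$$
Since $N\geq16$, Lemma \ref{matrix} c) shows that
$$r^2=\sum_{R_3}\Delta_{xy}(\Delta'_{xy}+\Delta''_{xy})
\leq\frac{r\|\Delta\|}{\sqrt2}+\frac{\|\Delta\|^2}{64}
\leq\frac{r^2}{2}+\frac{17}{64}\|\Delta\|^2 .$$
Hence $r^2\leq\frac{17}{32}\|\Delta\|^2$ and
$\mathcal{E}\geq\omega\|\Delta\|^2/154$. As $\omega\geq31/16$, this proves
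(\ref{gap}).

It remains to consider the minimal distance. Suppose that $x'\cdot y'\leq\beta$
for all $x\neq y$, and take $f(t)=(1+t)^k$ with $k\geq4$. Then
$E_f(C)-E_f(Y)\leq M^2\varphi(1)$, while
$$\psi_0=\varphi(0)-H(0)=\varphi(0)-\frac{\varphi(1)+\varphi(-1)}{2}
+\frac{\varphi'(1)-\varphi'(-1)}{4}.$$
As $k\to\infty$ we have $\varphi'(1)/\varphi(1)\to\infty$ and
$\varphi'(-1)/\varphi'(1)\to0$. So $\psi_0/\varphi(1)\to\infty$, and
(\ref{gap}) forces $\Delta=0$. $\Box$

\medskip

\noindent
{\bf Remarks.}
(1) Theorem \ref{main} uses only the parameters of the scheme. It applies to
all Kerdock codes and all maximal real MUB, and also to any scheme with first
eigenmatrix $P$ which does not come from a MUB, if one exists.

(2) The full conjecture of \cite{ABS} for $Y$ and $Z$ is the inequality
$E_f(C)\geq E_f^*$ with no hypothesis on $C$. By (\ref{key}), a counterexample
has fewer than $M(v-1)$ ordered pairs with inner product $\gamma$. By Theorem
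\ref{main}, for $N\geq64$ it has a wrong sign under every labelling by every
Kerdock-like configuration. We have not been able to exclude such
configurations.

(3) For $N=16$ the bound (\ref{basic}) is too weak. We do not know whether the
condition on signs alone suffices for the 64-point code.

\section{Dual abelian association schemes}

In this section we determine the values of $N$ for which the scheme with $h=2$
can be abelian, that is, invariant under a regular abelian group. Whether a
maximal real MUB forces $N$ to be a power of 2 is asked in \cite{ABS}. The
following theorem answers the corresponding question for abelian schemes. The
reduction modulo $p$ in the proof is modelled on the treatment of abelian
relative difference sets in \cite{BJS}.

\begin{theorem}\label{abelian}
Let $h=2$ and $N\geq16$. An abelian association scheme with first eigenmatrix
$P$ exists if and only if $N$ is a power of 4.
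\end{theorem}

{\em Proof}. For $N=4^k$ the shortened $\mathbb{Z}_4$-linear Kerdock code
carries such a scheme \cite[Theorem 1]{ABS}. Conversely, consider such a scheme
on an abelian group $A$ of order $M=N^2/4$, and realize it as a Kerdock-like
configuration by Theorem \ref{simplices} d). Since $k_2-k_1=s(N-2)/2$ is an
integer, $s$ is an integer. So it is enough to show that no odd prime divides
$N$.

Let $\Gamma$ be the character group of $A$. The simplex containing 0 is a
subgroup $A_0$ of order $N/2$. Let $\Lambda\subset\Gamma$ consist of the
characters trivial on $A_0$, and let $T\subset\Gamma$ consist of the characters
in the image of $\Pi$. Then $T\cap\Lambda=\emptyset$. We identify subsets of
$\Gamma$ with their sums in $\mathbb{Z}[\Gamma]$ and put $R=T+2$. For $a\in A$
we have
$$R(a)=M\Pi_{a0}+2=s\,\sigma(a,0).$$
This is $N$ for $a=0$, it is 0 on the rest of $A_0$, and it is $\pm s$ outside
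$A_0$. Evaluating at all $a\in A$, we find
$$R^2=N+4\Gamma-2\Lambda,\qquad R\Lambda=2\Gamma,\qquad R\Gamma=N\Gamma .$$
Thus $T^2=N-4+4\Gamma-2\Lambda-4T$ has coefficient 0 at every element of $T$.
In particular, $g$ and $g^2$ cannot both lie in $T$. The values $R(a)$ are
rational, so $T$ is closed under $g\mapsto g^j$ for all $j$ prime to $M$. It
follows that $T$ contains no element of odd prime order.

Suppose that an odd prime $p$ divides $N$. Modulo $p$ we have
$$R^3\equiv-4\Gamma,\qquad R^4\equiv0,\qquad R^p\equiv2+\sum_{g\in T}g^p .$$
In the last expression the identity has coefficient 2, which is impossible for
$p\geq5$. For $p=3$ that expression is supported on the cubes of $\Gamma$,
whereas $-4\Gamma$ is nonzero at every element. As 3 divides $|\Gamma|$, not
every element is a cube, and we again have a contradiction. $\Box$

\end{document}
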